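\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\cK}{{\cal K}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cD}{{\cal D}}
\newcommand{\bD}{\bar{\cal D}}
\newcommand{\bJ}{\bar J}
\newcommand{\bF}{\bar F}
\newcommand{\bp}{\bar\psi}
\newcommand{\pd}{\partial}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}}
\newcommand{\stat}[1]{\medskip\noindent{\bf #1}}
\newcommand{\step}[1]{\medskip\noindent{\it #1}}

\begin{document}

\begin{center}
{\LARGE\bf All real forms of the complex N=4}\\[0.3cm]
{\LARGE\bf supersymmetric Toda chain (KdV) hierarchy}\\[0.6cm]
Claude. Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\noindent
The real forms of the complex $N=4$ supersymmetric Toda chain (KdV) hierarchy are classified up to invertible rational differential substitutions of any order. The group of all such substitutions preserving the hierarchy is determined first, with no assumption on supersymmetry. In the KdV basis it is generated by Galilean boosts, dilations, $GL(2,\C)$ automorphisms and two reflections whose product is the Darboux transformation. It follows that this basis admits exactly four real and four pseudo-real forms. Just one of the real forms has untwisted $N=4$ supersymmetry. The Toda basis admits exactly eight real forms, four of them in real $N=2$ superspace. Three of these four are those of Delduc and Sorin, and the fourth has no real solutions.

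\head{1. Introduction.}
A Lax description of the complex $N=4$ supersymmetric Toda chain hierarchy was given by Delduc, Gallot and Sorin \cite{dgs}. Delduc and Sorin \cite{ds} then found three of its real forms in real $N=2$ superspace, and related it to the $N=4$ KdV hierarchy \cite{di,dik}. Two reality conditions for the latter had been given by Ivanov and Krivonos \cite{ik}, and five conjugations in $N=4$ superspace were obtained later in \cite{ds2}. As far as we know, it has not been decided whether these lists are complete, or which of their entries differ only by a change of variables. An ansatz cannot decide this, because the powers of the Darboux transformation \cite{ls} generate conjugations of unbounded differential order.

This letter has three aims. The first is to find every invertible rational differential substitution that preserves the hierarchy (Theorem 1). The second is to classify the real forms in the KdV basis (Theorem 2). The third is to do the same in the Toda basis, which is the original setting of \cite{ds} (Theorem 3). Each of the four real forms of Theorem 2 has appeared in \cite{ds} or \cite{ik}. What is new is that no further symmetries or real forms exist, together with the exact equivalence classes.

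We first recall what we need from \cite{dgs}. The odd derivations $D_\pm$ obey $D_\pm^2=\pd\equiv\pd/\pd z$ and $\{D_+,D_-\}=0$. We write $\Delta=D_+D_-$ and $f'=\pd f$, and identify a superfield with its lowest component. Let $\cT_0$ be the supercommutative polynomial algebra in the components $u,D_\pm u,\Delta u,v,D_\pm v,\Delta v$ of two even superfields and their $z$-derivatives. Give $u$, $v$, $D_\pm$ the weights $0$, $1$, $\frac12$. The Lax operator $D_-+vD_+^{-1}u$ generates commuting even derivations $\pd_k=\pd/\pd t_k$ ($k\ge1$) of $\cT_0$. They commute with $D_\pm$, have weight $k$, and have the form
\begin{equation}
\pd_kv=v^{(k)}+\dots,\qquad \pd_ku=(-1)^{k-1}u^{(k)}+\dots,
\label{lin}
\end{equation}
where the dots are nonlinear terms. One has $\pd_1=\pd$ and, with $t=t_2$,
\begin{equation}
\begin{aligned}
v_t&=v''+2uv\Delta v-\Delta(v^2u)-v^2\Delta u+2v(uv)^2,\\
u_t&=-u''+2uv\Delta u-\Delta(u^2v)-u^2\Delta v-2u(uv)^2 .
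\end{aligned}
\label{uv}
\end{equation}
The complex linear span of the $\pd_k$ is denoted by $\mathfrak f$.

\head{2. The KdV basis.}
Following \cite{ds}, put $J=uv-\Delta\ln u$ and $\bJ=-uv$. For $\alpha=\pm$ set
\[
\psi_\alpha=D_\alpha J,\quad \bp_\alpha=D_\alpha\bJ,\quad F=\Delta J,\quad \bF=\Delta\bJ,\quad
h=u'/u,\quad \xi_\alpha=D_\alpha\ln u,
\]
and $T=F-\bF$. The bar is only a label. Doublets are columns, and $\epsilon$ is the antisymmetric matrix with $\epsilon_{+-}=1$. Then
\begin{equation}
h'=F+\bF,\qquad \xi'=Dh=\epsilon(\psi+\bp).
\label{ids}
\end{equation}
We call $J,\bJ,h,T,\psi_\pm,\bp_\pm$ and their $z$-derivatives {\it jets}, and let $\cK_0$ be the algebra they generate. The change of variables is triangular. Hence the jets, $u$ and $\xi_\pm$ are independent, and
\[
\cT_0[u^{-1}]=\cK_0[u^{\pm1},\xi_+,\xi_-].
\]
The algebra $\cK_0$ is generated by the components of the KdV superfields $\frac i2(J-\bJ)$ and $\frac12(J+\bJ\mp ih)$ of \cite{ds}.

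Use $\Delta(fg)=f\Delta g+g\Delta f+D_+f\,D_-g+D_+g\,D_-f$ for even $f,g$. Equations (\ref{uv}) become
\begin{align*}
v_t/v&=v''/v+2uv\Delta\ln v-2\Delta(uv)+2(uv)^2,\\
u_t/u&=-u''/u+2uv\Delta\ln u-2\Delta(uv)-2(uv)^2 .
\end{align*}
From these equations and their $D_\pm$-derivatives one gets
\begin{equation}
(\ln u)_t=-T-h^2+2J\bJ,
\label{lnu}
\end{equation}
\begin{equation}
\begin{aligned}
\bJ_t&=\bJ''-2h\bJ'-2\bJ F+2\bp_+\bp_-,\\
J_t&=-J''-2hJ'-2J\bF+2\psi_+\psi_-,\\
\bp_t&=(\bp'-2h\bp-2\bJ\epsilon\psi)',\\
\psi_t&=(-\psi'-2h\psi-2J\epsilon\bp)',\\
\bF_t&=(\bF'-2h\bF+2\bJ J'+2\bp^\top\psi)',\\
F_t&=(-F'-2hF+2J\bJ'+2\psi^\top\bp)'.
\end{aligned}
\label{kdv}
\end{equation}
The next lemma carries statements from the second flow to all flows. Its proof is the standard symbolic argument (see \cite{sw}).

\stat{Lemma 1.} {\it An even or odd derivation $X$ of $\cT_0$ or $\cK_0$ that commutes with $\pd$ and $\pd_2$, and has no constant or linear part, is zero.}

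\step{Proof.} The linear part $\pd_2^{\rm lin}$ acts on each component $x$ of $u,v,J,\bJ$ as $s_x\pd^2$, with $s_x=\pm1$. For $\cK_0$, the substitution $h=p+\bar p$, $F=p'$, $\bF=\bar p'$ embeds the algebra in a free one, on all of whose generators $\pd_2^{\rm lin}$ acts in this way.

Let $X_r$, $r\ge2$, be the part of $X$ of lowest degree. Then $(\pd_2^{\rm lin}-s_x\pd^2)X_r(x)=0$. Represent $x_1^{(n_1)}\cdots x_r^{(n_r)}$ by the graded symmetrization of $k_1^{n_1}\cdots k_r^{n_r}$. The operator in parentheses becomes multiplication by the nonzero polynomial $\sum_a s_{x_a}k_a^2-s_x(\sum_a k_a)^2$. So $X_r(x)=0$ for every component $x$. In $\cK_0$, (\ref{ids}) then gives $X_r(h)=0$ too. $\Box$

\medskip
It is known that all flows are local in the KdV basis \cite{ik,ds2}. We give a short derivation which also yields formulae needed below. Consider $Z=u\,\pd/\pd u$ and $\pd/\pd\xi_\alpha$, taken at fixed jets. By (\ref{ids})--(\ref{kdv}) they commute with $\pd$ and $\pd_2$. Since $[Z,D_\beta]=0$ and $\{\pd/\pd\xi_\alpha,D_\beta\}=\delta_{\alpha\beta}Z$, they act linearly on the components of $u$ and on those of $v$. By (\ref{lin}) and Lemma 1 they commute with every $\pd_k$. Therefore $\pd_k$ preserves their joint kernel $\cK_0$.

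Let $\cI\subset\cK_0$ be the differential ideal generated by $\bJ,\bp_\pm,\bF$, and let $P_k=u^{(k)}/u=(\pd+h)^k1$. Because $\pd_k$ commutes with $Z$, the nonlinear terms in (\ref{lin}) have degree at least two in $v$ for $\pd_kv$, and at least one for $\pd_ku$. Thus
\begin{equation}
\begin{aligned}
\pd_kJ&\equiv(-1)^k\Delta P_k \pmod{\cI},\\
\pd_k\bJ&\equiv\big[(\pd-h)^k+(-1)^{k-1}P_k\big]\bJ\pmod{\cI^2}.
\end{aligned}
\label{cong}
\end{equation}
Suppose that a derivation $X$ of $\cK_0$ without constant part commutes with $\pd$, $\pd_2$ and $D_\pm$. Its linear part commutes with $\pd_2^{\rm lin}$, so it sends $J$ to a combination of derivatives of $J,\psi,F$. The whole linear part is therefore fixed by $X(J)$ mod $\cI$ and $X(\bJ)$ mod $\cI^2$. In particular, on $\cK_0$,
\begin{equation}
\pd_k^{\rm lin}=\pd^k\ \text{ on }\bJ,\bp,\bF,\qquad
\pd_k^{\rm lin}=(-1)^{k-1}\pd^k\ \text{ on }J,\psi,F .
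\label{link}
\end{equation}

On $\cK_0$ one has $D_\alpha=\cD_\alpha+\bD_\alpha$, where
\[
\bD_\alpha(J,\psi_\beta,F,\bJ,\bp_\beta,h)=
\big(\psi_\alpha,\ \epsilon_{\alpha\beta}F,\ 0,\ 0,\ \delta_{\alpha\beta}\bJ',\ (\epsilon\bp)_\alpha\big),
\]
and $\cD_\alpha$ is obtained by exchanging barred and unbarred fields. The only nonzero brackets are $\{\cD_\alpha,\bD_\beta\}=\delta_{\alpha\beta}\pd$. This is the $N=4$ supersymmetry of \cite{ds}. Let $V_4$ be the span of the $\cD_\alpha,\bD_\alpha$, and $V_2$ the span of the $D_\alpha$. Both carry the quadratic form $q$ defined by $Q^2=q(Q)\pd$.

\head{3. Symmetries of the hierarchy.}
Let $\cK\subset\cT$ be obtained from $\cK_0$ and $\cT_0$ by inverting all even elements that are not nilpotent. Their elements are rational in the even variables and polynomial in the odd ones. We call $\cK$ the KdV basis and $\cT$ the Toda basis, and write $\cN$ for the ideal of nilpotent elements.

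A {\it symmetry} of $\cK$ or $\cT$ is a parity-preserving $\C$-algebra automorphism $\phi$ with $\phi\,\mathfrak f\,\phi^{-1}=\mathfrak f$. We impose nothing on its differential order, or on how it acts on $\pd$, on the weights or on the supersymmetries.

The first examples are affine maps of $\cK$. The boost $\gamma_\lambda$ sends $h$ to $h+\lambda$ and fixes the other jets. For $A\in GL(2,\C)$ and $c\in\C^\times$, put $a=c^{-2}\det A$ and define $g=g_{A,c}$ by $g\pd=c\,\pd g$ and
\[
g(h,\,T,\,J,\,\bJ,\,\psi,\,\bp)=(ch,\ c^2T,\ aJ,\ c^2a^{-1}\bJ,\ A^\top\psi,\ c^3A^{-1}\bp).
\]
Next come two automorphisms of $\cT$ that commute with $D_\pm$:
\[
w_1(u,v)=(1/u,\ uJ),\qquad w_2(u,v)=(v,-u).
\]
They go back to \cite{dgs,ds,ds2}, and they restrict to involutions of $\cK$. The map $w_1$ exchanges $(J,\psi,F)$ with $-(\bJ,\bp,\bF)$ and sends $h$ to $-h$. The map $w_2$ changes the sign of $\bJ,\bp,\bF$, and
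\[
w_2h=\frac{\bJ'}{\bJ}-h,\qquad
w_2J=-J-\frac{\bF}{\bJ}+\frac{\bp_+\bp_-}{\bJ^2},\qquad
w_2\psi=-\psi-\Big(\frac{\epsilon\bp}{\bJ}\Big)'.
\]
The product $S=w_2w_1$ is the Darboux transformation of \cite{ls}, with $Su=1/v$ and $SJ=\bJ$. This factorization is due to \cite{s,ds}. Let $W$ be the group generated by $w_1,w_2$ on $\cK$.

Using $A^\top\epsilon A=(\det A)\epsilon$ one finds, on $\cK$,
\begin{equation}
\begin{gathered}
g\gamma_\lambda g^{-1}=\gamma_{\lambda/c},\qquad w_j\gamma_\lambda w_j=\gamma_{-\lambda},\qquad
w_2g=gw_2,\\
w_1g_{A,c}w_1=g_{c^3(A^\top)^{-1},\,c},\\
g\bD g^{-1}=a^{-1}A^\top\bD,\qquad g\cD g^{-1}=ac\,A^{-1}\cD .
\end{gathered}
\label{rel}
\end{equation}
Moreover $w_1$ exchanges $\cD$ and $\bD$, while $w_2$ and $\gamma_\lambda$ commute with both. So all these maps preserve $V_4$.

The map $g_{A,c}$ preserves $V_2$ exactly when $O=A/a$ satisfies $OO^\top=c\,1$, and then $a=\det O$. Such matrices form the conformal group $CO(2,\C)$, and we write $g_O$ for the corresponding map. It commutes with $W$, and it extends to $\cT$ by
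\[
g_O(u,v)=(u,\,v\det O),\qquad g_ODg_O^{-1}=O^\top D .
\]
Special cases are the dilations $\delta_r$, with $O=r1$, and the reflection $\eta$, with $O={\rm diag}(-1,1)$. Finally, let $n_\nu(u,v)=(\nu u,v/\nu)$, commuting with $D_\pm$. It acts trivially on $\cK$.

All these maps are symmetries. More precisely,
\begin{equation}
\begin{gathered}
g\pd_kg^{-1}=c^k\pd_k,\qquad w_j\pd_kw_j^{-1}=(-1)^{k-1}\pd_k,\\
\gamma_\lambda\pd_k\gamma_\lambda^{-1}=\sum_{j=1}^k\binom kj(-\lambda)^{k-j}\pd_j .
\end{gathered}
\label{act}
\end{equation}
For $k=2$ this is read off from (\ref{uv})--(\ref{kdv}). For general $k$ we apply Lemma 1 to the difference of the two sides. We do so in $\cK_0$ for $g_{A,c}$ and $w_1$, using (\ref{link}), and in $\cT_0$ for $g_O$ and $w_2$, using (\ref{lin}). The formula for $w_1$ extends from $\cK$ to $\cT$: the difference sends $\ln u$ and $\xi$ to constants of positive weight, hence to zero.

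For the boosts let $\gamma=\pd/\pd h$, so that $\gamma P_k=kP_{k-1}$. For $k\ge2$ the derivation $X=[\gamma,\pd_k]+k\pd_{k-1}$ commutes with $\pd,\pd_2,D_\pm$. By (\ref{cong}), $X(J)\in\cI$ and $X(\bJ)\in\cI^2$. So $X$ has no linear part, $X=0$, and exponentiation gives (\ref{act}).

\stat{Theorem 1.} {\it (i) Every symmetry of $\cK$ is uniquely of the form $\gamma_\lambda\,g_{A,c}\,w$ with $w\in W$, and $W$ is the infinite dihedral group. The symmetry group is
\[
G_\cK=\big(\C\rtimes(GL(2,\C)\times\C^\times)\big)\rtimes W .
\]
A symmetry preserves $\cK_0$ if and only if $w\in\{1,w_1\}$.

(ii) Every symmetry of $\cT$ preserves $\cK$. Restriction to $\cK$ gives an exact sequence
\[
1\to\{n_\nu\}\to G_\cT\to CO(2,\C)\times W\to1 .
\]}

In particular, every symmetry preserves the $N=4$ supersymmetry algebra.

\head{4. Proof of Theorem 1.}
We use the formal diagonalization of Mikhailov, Shabat and Yamilov \cite{msy}. Two features need additional arguments: the eigenvalues of the leading matrix are fourfold degenerate, and the coefficients may be nilpotent.

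Let $\cE$ stand for $\cK$ or $\cT$, and let $\phi$ be a symmetry of $\cE$. The {\it level} of a jet, of $u$ or of $\xi_\pm$ is its weight minus one. So $u$, $\xi$, $(J,\bJ,h)$, $(\psi,\bp)$, $T$ have levels $-1,-\frac12,0,\frac12,1$. The level of a nonconstant element is the highest level of a variable on which it depends.

We need three elementary facts. The algebra $\cT$ is a localization of the free differential algebra on $u,J,\bJ,T,\xi_\pm,\bp_\pm$. If $x^{(n)}$ is the highest derivative of one of these generators occurring in $f$, then $\pd f'/\pd x^{(n+1)}=\pd f/\pd x^{(n)}\ne0$. This gives the following.
\begin{enumerate}
\item[(a)] If $f'=0$, then $f\in\C$.
\item[(b)] No nonzero constant combination of $\bp_\pm$ is a total derivative in $\cT$. Nor is $T$ a total derivative in $\cT/\cN$.
\item[(c)] If $f\in\cN$ and $f'=\beta f$ with $\beta\in\cT$, then $f=0$.
\end{enumerate}
For (c), apply the observation to an odd generator in the part of $f$ of lowest degree in the odd variables.

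\step{Step 1. The first two flows.}
Let $X=\sum_{k\le n}c_k\pd_k$ with $c_n\ne0$. The field $\cK/\cN$ has three generators of level $0$ and four of each positive integer level, namely $J^{(j)},\bJ^{(j)},F^{(j-1)},\bF^{(j-1)}$. By (\ref{link}) and homogeneity, $X$ sends each generator $x$ of positive level to $\pm c_nx^{(n)}$ plus terms of lower level.

Hence $J,\bJ,h$ and the elements $X^ix$, with $i\ge0$ and $x$ of level $1,\dots,n$, generate $\cK/\cN$ freely. So $\cE/\cN$ has differential transcendence degree $4n$ with respect to $X$. This degree is invariant under isomorphism, so conjugation by $\phi$ preserves $n$. After composing $\phi$ with a dilation we may assume
\begin{equation}
\phi\pd=\pd\phi,\qquad \phi\pd_2\phi^{-1}=\varkappa\,\pd_2-2\lambda\pd,\qquad \varkappa\ne0 .
\label{norm}
\end{equation}

\step{Step 2. Linearization.}
Take the module of differentials of $\cE$, with $d$ even and coefficients written on the left. It is a module over $\cE[\pd]$. Extend its scalars to pseudodifferential series in $\pd^{-1/2}$, where $\pd^{1/2}$ is an even formal symbol obeying the generalized Leibniz rule. The result is a free module with basis $e=(e^+,e^-)$, where
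\begin{align*}
e^+&=(d\bJ,\ \pd^{-1/2}d\bp_+,\ \pd^{-1/2}d\bp_-,\ \pd^{-1}d\bF)^\top,\\
e^-&=(dJ,\ \pd^{-1/2}d\psi_+,\ \pd^{-1/2}d\psi_-,\ \pd^{-1}dF)^\top .
\end{align*}
By (\ref{ids}), $dh=e_4^++e_4^-$ and $du=u\,\pd^{-1}dh$. The differentials of the variables of a given level have that order, and their leading coefficients are independent. So the order of $df$ equals the level of $f$.

Both $\pd_2$ and $\phi$ act on this module, and they preserve parity. In all matrices below, the coefficients of integer powers of $\pd$ are therefore even, and those of half-integer powers are odd. We write $O(n)$ for terms of order at most $n$.

Linearizing (\ref{kdv}) gives $\pd_2e=\Lambda e$, with blocks
\[
\Lambda^{++}=\pd^2-2h\pd+2\chi^+\pd^{1/2}+U^++O(-\tfrac12),\qquad
\Lambda^{+-}=2\bJ\,\Theta\,\pd+O(\tfrac12).
\]
Here $\Theta=E_{41}+E_{32}-E_{23}-E_{14}$ in terms of matrix units, so $\Theta^2=-1$, and
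\[
\chi^+=\begin{pmatrix}0&-\bp_-&\bp_+&0\\-\psi_-&0&0&-\bp_+\\ \psi_+&0&0&-\bp_-\\0&-\psi_+&-\psi_-&0\end{pmatrix},\quad
U^+=\begin{pmatrix}-2F&0&0&-2\bJ'\\0&-h'&0&0\\0&0&-h'&0\\2J'&0&0&-2\bF\end{pmatrix}.
\]
The blocks $\Lambda^{--}$ and $\Lambda^{-+}$ are obtained by exchanging barred and unbarred fields and replacing $\pd^2$ by $-\pd^2$.

Split $\Lambda=\Lambda_d+\Lambda_o$ into block-diagonal and off-diagonal parts. We seek an off-diagonal $Y=O(-1)$ with
\[
[\Lambda_d,Y]+Y\Lambda_oY-Y_t=\Lambda_o .
\]
The leading part of the left side is $\pm2Y\pd^2$, so this equation is solved order by order. It gives
\begin{equation}
Y^{+-}=\bJ\,\Theta\,\pd^{-1}+O(-\tfrac32),\qquad Y^{-+}=-J\,\Theta\,\pd^{-1}+O(-\tfrac32).
\label{Y}
\end{equation}
In the basis $\tilde e=(1+Y)e$ the evolution matrix is $\tilde\Lambda=\Lambda_d+Y\Lambda_o$. It is block diagonal, with blocks labelled by $s=\pm$:
\begin{equation}
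\tilde\Lambda^s=s\pd^2-2h\pd+2\chi^s\pd^{1/2}+U^s-2sJ\bJ+O(-\tfrac12).
\label{diag}
\end{equation}

\step{Step 3. Rigidity of the blocks.}
The following lemma is the central point of the proof.

\stat{Lemma 2.} {\it In (\ref{norm}) one has $\varkappa=\pm1$. If $\varkappa=1$, then
\[
\phi(\tilde e^s)=\big(\mu_sC^s\pd^{m_s}+O(m_s-\tfrac12)\big)\tilde e^s ,
\]
where $m_s\in\mathbb Z$, $C^s\in GL(4,\C)$, and $\mu_s$ is an invertible even element with
\[
s\mu_s'/\mu_s=\phi(h)-h-\lambda .
\]
In particular $\mu_+\mu_-$ is constant.}

\step{Proof.} Write $\phi(\tilde e)=M\tilde e$, with $M$ invertible. By (\ref{norm}),
\begin{equation}
\big(\phi(\tilde\Lambda)+2\lambda\pd\big)M=\varkappa\,(M_t+M\tilde\Lambda).
\label{int}
\end{equation}
This equation splits into blocks. For a nonzero block $M^{s_1s_2}$, its highest order gives $s_1=\varkappa s_2$. So $\varkappa=\pm1$, and for $\varkappa=1$ the matrix $M$ is block diagonal.

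Let $\varkappa=1$, and write one diagonal block as
\[
P\pd^m+Q\pd^{m-1/2}+R\,\pd^{m-1}+\dots,\qquad P\ne0 .
\]
With $\beta=\phi(h)-h-\lambda$, the orders $m+1$ and $m+\frac12$ of (\ref{int}) read
\[
sP'=\beta P,\qquad sQ'=\beta Q+P\chi^s-\phi(\chi^s)P .
\]
By (c), no nonzero entry of $P$ is nilpotent. Hence $m$ is an integer and these entries are invertible. By (a) their ratios are constant, so $P=\mu C$ with a constant matrix $C\ne0$.

It remains to show that $C$ is invertible. Let $y\in\C^4$ satisfy $Cy=0$. The second equation gives
\[
s(Qy/\mu)'=C\chi^sy .
\]
Next apply (\ref{int}) to $y$ and take the order $m$ modulo $\cN$. The odd matrices $Q$ and $\chi^s$ drop out, and so does the scalar term $J\bJ$. What remains is
\[
2s(Ry/\mu)'\equiv CU^sy\pmod\cN .
\]
Modulo total derivatives in $\cT$, (\ref{ids}) gives
\[
\chi^s\equiv s(\bp_+\Xi_++\bp_-\Xi_-),\qquad U^s\equiv-sT\,(E_{11}-E_{44}),
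\]
where
\[
\Xi_+=E_{13}-E_{31}+E_{42}-E_{24},\qquad \Xi_-=E_{21}-E_{12}+E_{43}-E_{34}.
\]
By (b), $\ker C$ is therefore invariant under $\Xi_+$, $\Xi_-$ and $E_{11}-E_{44}$.

These three matrices act irreducibly on $\C^4$. Indeed, a nonzero invariant subspace contains a vector with nonzero first or fourth entry, after applying $\Xi_+$ if necessary. Polynomials in $E_{11}-E_{44}$ then produce the first or the fourth basis vector, and $\Xi_\pm$ produce all the others. Since $C\ne0$, we conclude that $\ker C=0$. $\Box$

\step{Step 4. Removing a power of the Darboux transformation.}
Composing with $w_1$ if necessary, we take $\varkappa=1$. The automorphisms satisfying (\ref{norm}) with $\varkappa=1$ form a group. By Lemma 2, $m_+$ and $m_-$ are homomorphisms from this group to $\mathbb Z$.

For $f\in\cE$, let $o_s(f)$ be the order of the $\tilde e^s$-part of $df$, and put $o=(o_+,o_-)$. The larger of $o_\pm(f)$ is the level of $f$, and Lemma 2 gives
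\[
o(\phi f)=o(f)+(m_+,m_-).
\]
From (\ref{Y}) we get $o(\bJ)=(0,-1)$ and $o(J)=(-1,0)$. Also $o(u)=(-1,-1)$. Since $SJ=\bJ$, the Darboux transformation has $(m_+,m_-)=(1,-1)$. Replacing $\phi$ by $\phi S^{-m_+}$, we arrange that $m_+=0$.

Suppose that $m_-<0$. In $\cK$, the element $\phi(J)$ would have negative level, which is impossible. In $\cT$, the element $\phi(u)$ would have level $-1$, so it would be a function of $u$ alone. Such a function has $o_+=o_-$, which is a contradiction. The same argument for $\phi^{-1}$ excludes $m_->0$.

Thus $m_\pm=0$. In the basis $e$, the matrix of $\phi$ now has order zero and leading coefficient ${\rm diag}(\mu_+C^+,\mu_-C^-)$.

\step{Step 5. The KdV basis.}
Let $\cE=\cK$. After composing with a boost we have $\lambda=0$. The element $\phi(\bJ)$ has level $0$, so it is a function of $J,\bJ,h$. The leading part of its differential contains no $e^-$. Hence it depends on $\bJ$ alone, with derivative $\mu_+C^+_{11}\ne0$. Likewise $\phi(J)$ depends on $J$ alone, with derivative $\mu_-C^-_{11}\neq0$.

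The product of these two derivatives is constant, so each of them is constant. Hence the $\mu_\pm$ are constant, and
\[
\phi(h)=h,\qquad \phi(J)=aJ+a_0,\qquad \phi(\bJ)=b\bJ+b_0 .
\]
The leading coefficient of $\phi$ is now constant and block diagonal, and odd elements of $\cK$ have level at least $\frac12$. It follows that $\phi(\psi)=A^\top\psi$ and $\phi(\bp)=B\bp$, with constant matrices $A$ and $B$.

Applying $\phi$ to the equation for $J_t$ gives
\[
(aJ+a_0)\,\phi(\bF)=aJ\bF+(\det A-a)\psi_+\psi_- .
\]
The leading coefficient of $d\phi(\bF)$ is constant, so $a_0=0$. In the same way $b_0=0$, and
\[
\phi(\bF)=\bF+\Big(\frac{\det A}{a}-1\Big)\frac{\psi_+\psi_-}{J},\qquad
\phi(F)=F+\Big(\frac{\det B}{b}-1\Big)\frac{\bp_+\bp_-}{\bJ}.
\]
Since $\phi$ fixes $h'=F+\bF$, both corrections vanish. The equation for $F_t$ then gives $ab=1$ and $AB=1$. So $\phi=g_{A,1}$, and by (\ref{rel}) every symmetry has the form stated in (i).

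Because $m_+(S)=1$, the group $W$ is infinite dihedral. For $n>0$, the elements $S^n\bJ$ and $S^{-n}J$ have weight $1$ and level $n$, so they are not polynomial. Hence only $1$ and $w_1$ in $W$ preserve $\cK_0$. By (\ref{act}), $w_1$ is not of the form $\gamma_\lambda g_{A,c}$. This gives uniqueness and completes the proof of (i).

\step{Step 6. The Toda basis.}
Let $\cE=\cT$ and $m_\pm=0$. Then $\phi(u)$ is a function of $u$, so $\phi(du/u)=\rho(u)\,du/u$. Comparing leading coefficients gives $\rho=\mu_+C^+_{44}=\mu_-C^-_{44}$. Hence $\rho^2$ is constant, and so are $\rho$ and $\mu_\pm$.

Now $\phi(h)$ equals both $\rho h$ and $h+\lambda$. So $\rho=1$, $\lambda=0$ and $\phi(u)=\nu u$. Arguing as for $\psi$ in Step 5, we get $\phi(\xi)=L\xi$ with a constant invertible matrix $L$.

The same conclusions hold for $S^{-1}\phi S$, which also has $m_\pm=0$. Since $Su=1/v$, the map $\phi$ rescales $v$ and acts on $D\ln v=\bp/\bJ-\xi$ by a constant invertible matrix. Therefore
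\[
\phi(\bJ)=b\bJ,\qquad \phi(\bp)=B\bp+\bJ\,E\,\xi,
\]
with constant matrices $B,E$, and $B$ invertible. The first formula, applied to $S\phi S^{-1}$, gives $\phi(J)=aJ$.

Equation (\ref{lnu}) now yields $\phi(F)=F+(ab-1)J\bJ$. The equation for $\bJ_t$ then becomes
\[
\phi(\bp_+\bp_-)=b\,\bp_+\bp_-+b(ab-1)J\bJ^2 .
\]
Its part bilinear in $\bp$ and $\xi$ gives $B^\top\epsilon E=0$, so $E=0$. Together with $\psi=-\bp-\epsilon\xi'$, this shows that $\phi(\cK)\subset\cK$. The same holds for $\phi^{-1}$.

By Step 5, $\phi$ restricts to some $g_{A,1}$. The relations $\phi(\xi)=L\xi$ and (\ref{ids}) force $A^\top=A^{-1}$, so this restriction lies in $CO(2,\C)$. Finally, a symmetry that fixes $\cK$ pointwise fixes $u'/u$ and $\xi'$, so by (a) it is some $n_\nu$. This proves (ii). $\Box$

\head{5. Real forms in the KdV basis.}
A {\it real form} is given by an antilinear parity-preserving automorphism $\sigma$ with $\sigma\mathfrak f\sigma^{-1}=\mathfrak f$ and $\sigma^2=1$. If instead $\sigma^2$ is the parity map $g_{-1,1}$, we speak of a {\it pseudo-real form}; this is the graded real structure of superalgebra theory \cite{pel}. Two forms are {\it equivalent} if they are conjugate under a symmetry.

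Our $\sigma$ preserves the order of factors. The order-reversing conjugations of \cite{ds} correspond to real forms bijectively, through $f^*=\sigma f$ for even $f$ and $f^*=i\sigma f$ for odd $f$.

Let $\kappa$ be the antilinear automorphism that fixes the jets, $u$ and $\xi_\pm$. By Lemma 1 it commutes with all $\pd_k$. It commutes with $w_1$ and $w_2$, and it conjugates the parameters $\lambda,A,c$.

\stat{Theorem 2.} {\it Up to equivalence, $\cK$ has exactly four real forms:}
\begin{center}\small
\begin{tabular}{c|c|c|c|c|c}
 & $\sigma$ & $\sigma(J,\bJ,h)$ & $t_{2k}$ & $q$ & automorphisms\\ \hline
I & $\kappa$ & $(J,\,\bJ,\,h)$ & real & $(2,2)$ & $GL(2,\mathbb R)$\\
II & $w_2\kappa$ & $(-J-\Delta\ln\bJ,\,-\bJ,\,\bJ'/\bJ-h)$ & imaginary & $(2,2)$ & $GL(2,\mathbb R)$\\
III & $w_1\kappa$ & $(-\bJ,\,-J,\,-h)$ & imaginary & $(4,0)$ & $U(2)$\\
IV & $\eta w_1\kappa$ & $(\bJ,\,J,\,-h)$ & imaginary & $(2,2)$ & $U(1,1)$
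\end{tabular}
\end{center}
{\it In each case $z$ and the times $t_{2k+1}$ are real. The last two columns give the signature of $q$ on the real part of $V_4$, and the group of those $g_{A,1}$ that commute with $\sigma$. Thus only III has untwisted $N=4$ supersymmetry. Only II has no representative that preserves $\cK_0$.

Up to equivalence there are also exactly four pseudo-real forms. They are $g_{\epsilon,1}\kappa$, $g_{\epsilon,1}w_2\kappa$, $g_{i,1}w_1\kappa$ and $g_{i,1}\eta w_1\kappa$.}

\step{Proof.} We carry out the usual Galois cohomology computation \cite{serre} for $G_\cK$. Since $\sigma\kappa$ is a symmetry, Theorem 1 gives $\sigma=\gamma_\lambda g_{A,c}w\kappa$. In both the real and the pseudo-real case $w^2=1$. In the infinite dihedral group such a $w$ is conjugate to exactly one of $1,w_1,w_2$. Its class is an invariant of $\sigma$, and we may assume that $w$ is one of these three.

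Put $\sigma_0=g_{A,c}w\kappa$, and define the real-linear map $\lambda\mapsto\lambda^\sharp$ by $\sigma_0\gamma_\lambda\sigma_0^{-1}=\gamma_{\lambda^\sharp}$. The condition on $\sigma^2$ gives $\lambda^\sharp=-\lambda$. Hence $\sigma=\gamma_{\lambda/2}\,\sigma_0\,\gamma_{\lambda/2}^{-1}$, and we may drop the boost. The same condition gives $|c|=1$. Conjugation by $\delta_r$ multiplies $c$ by $(r/\bar r)^2$, so we may take $c=1$.

Let $w=1$ or $w=w_2$. By (\ref{rel}), the condition on $\sigma^2$ is $A\bar A=\pm1$. Conjugation by $g_{P,1}$ sends $A$ to $PA\bar P^{-1}$. So $x\mapsto A\bar x$ is a real or a quaternionic structure on $\C^2$, and each of these is unique up to isomorphism. This gives $A=1$ or $A=\epsilon$.

Let $w=w_1$. The condition is now $A^\dagger=\pm A$. Conjugation by $g_{P,1}$ sends $A$ to $PAP^\dagger$, and conjugation by $g_{1,-1}$ sends $A$ to $-A$. By Sylvester's law we reach $A=1$ or $A={\rm diag}(1,-1)$, multiplied by $i$ in the pseudo-real case. The centralizer of $\sigma$ in the normal subgroup $\{g_{P,1}\}$ is then $U(2)$ or $U(1,1)$. Only the first is compact, so the two cases are inequivalent.

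The reality of the times follows from (\ref{act}). For the signatures, put $\tilde D_\alpha=\bD_\alpha-\cD_\alpha$, so that $\tilde D_\alpha^2=-\pd$. A real orthogonal basis of $V_4$ is
\begin{align*}
&(D_+,\,D_-,\,\tilde D_+,\,\tilde D_-)&&\text{for I and II},\\
&(D_+,\,D_-,\,i\tilde D_+,\,i\tilde D_-)&&\text{for III},\\
&(iD_+,\,D_-,\,\tilde D_+,\,i\tilde D_-)&&\text{for IV}.
\end{align*}
The statement on $\cK_0$ follows from Theorem 1(i), since no conjugate of $w_2$ lies in $\{1,w_1\}$. $\Box$

\medskip
We can now place the earlier examples. In our convention the three conjugations of \cite{ds} are
\begin{equation}
*=\delta_i\kappa,\qquad \bullet=w_2\delta_i\kappa,\qquad \star=w_1\delta_i\kappa .
\label{old}
\end{equation}
On $\cK$, conjugation by $\delta_r$ with $r=e^{-i\pi/4}$ removes the factor $\delta_i$. They are therefore of types I, II and III.

The two conditions of \cite{ik} are polynomial, and they reverse both $z$ and $t_2$. So they have $w=w_1$. One is untwisted and the other twisted, so they are of types III and IV. In particular, the twisted condition of \cite{ik} is not equivalent to $*$.

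We do not match the five conjugations of \cite{ds2} entry by entry. By Theorem 2, any five real forms of $\cK$ include two that are equivalent.

\head{6. Real forms in the Toda basis.}
By Theorem 1(ii), every real form of $\cT$ preserves $V_2$, and so defines an $N=2$ superspace. This superspace is the usual real one if $q$ is definite on the real part of $V_2$, and it is twisted otherwise.

\stat{Theorem 3.} {\it Up to equivalence, $\cT$ has exactly eight real forms. Four commute with $D_\pm$ and live in real $N=2$ superspace:
\begin{equation}
\sigma(u,v)=(u,v),\qquad (iv,iu),\qquad \pm(1/u,\ uJ).
\label{def}
\end{equation}
Four anticommute with $D_+$, commute with $D_-$, and live in twisted $N=2$ superspace:
\begin{equation}
\sigma(u,v)=(u,-v),\qquad (v,u),\qquad \pm(1/u,\,-uJ).
\label{indef}
\end{equation}
Their restrictions to $\cK$ have types I, II, III in (\ref{def}) and I, II, IV in (\ref{indef}).}

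\step{Proof.} On $\cK$ we have $\sigma=g_Ow\kappa$ with $w^2=1$ and $O\bar O=1$. As before, we arrange that $w\in\{1,w_1,w_2\}$ and $c=1$. Then $O$ defines a real form of the quadratic space $V_2$, and such forms are classified under $O(2,\C)$ by their signature. Conjugation by $\delta_i$ changes the sign of $O$, and so exchanges the signatures $(2,0)$ and $(0,2)$. The sign $c^{-1}\det O$ is invariant, and it separates these two from $(1,1)$.

Thus there are six classes of restrictions under $CO(2,\C)\times W$. They are represented by $w\kappa$ and $\eta w\kappa$ with $w\in\{1,w_1,w_2\}$. The lifts of a given restriction differ by some $n_\nu$, and a lift is an involution exactly when $\sigma^2u=u$.

If $w=1$, then $\sigma u=\nu u$ with $|\nu|=1$. Conjugation by $n_\mu$ multiplies $\nu$ by $\mu/\bar\mu$, so there is one class of lifts.

If $w=w_2$, then $\sigma u=\nu v$. The number $\nu$ is imaginary for $w_2\kappa$ and real for $\eta w_2\kappa$. Conjugation by $n_\mu$ divides $\nu$ by $|\mu|^2$, and conjugation by $\eta$ changes its sign. Again there is one class.

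If $w=w_1$, then $\sigma u=\nu/u$ with $\nu$ real, and conjugation by $n_\mu$ gives $\nu=\pm1$. An equivalence between two such lifts has its $W$-component in the centralizer $\{1,w_1\}$ of $w_1$. It therefore sends $u$ to $\mu u^{\pm1}$, and this preserves the sign of $\nu=u\,\sigma u$. So there are two classes.

These lifts are the ones listed in (\ref{def}) and (\ref{indef}). Their types follow from the proof of Theorem 2. $\Box$

\medskip
The two forms with the lower sign impose $|u|^2=-1$, so they have no real solutions. By (\ref{old}), the other three forms in (\ref{def}) are equivalent to $*$, $\bullet$ and $\star$. The list of \cite{ds} is therefore exactly the list of real forms in real $N=2$ superspace that admit real solutions.

\head{7. Conclusion.}
We have determined all invertible rational differential symmetries of the $N=4$ Toda chain (KdV) hierarchy, in both the KdV and the Toda basis. Modulo affine maps and one reflection, they are the powers of the Darboux transformation. This leaves four real forms in the KdV basis and eight in the Toda basis. Every one of them respects the $N=4$ supersymmetry, although this was not assumed, and signature $(3,1)$ never occurs.

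The classification concerns local substitutions without explicit dependence on the coordinates, and compatibility is required with the local flows $\pd_k$. It does not cover algebras with further potentials adjoined, such as the algebra of the odd $N=4$ superfields of \cite{ds,ds2}. There $T$ is a total derivative, so the irreducibility argument of Lemma 2 no longer applies. That case and the matrix hierarchies of \cite{dgs} are natural next problems.

\end{document}
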